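\documentclass[10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem*{mainthm}{Main Theorem}
\newtheorem*{thm*}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Hm}{\mathcal{H}}
\newcommand{\Sm}{\mathcal{S}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Span}{\mathfrak{S}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\tO}{\widetilde{\Omega}}
\newcommand{\tM}{\widetilde{M}}
\newcommand{\hB}{\hat{\mathcal{B}}}
\newcommand{\p}{\partial}
\newcommand{\term}[1]{\emph{\textbf{#1}}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\fr}{fr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Div}{div}
\renewcommand{\labelenumi}{(\alph{enumi})}

\begin{document}

\title[Plateau's Problem]{A Short Proof of Existence and Soap Film Regularity for Plateau's Problem}
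\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let \(M\subset\R^n\) be a compact orientable submanifold of codimension two. We give a short proof of the following result of Harrison and Pugh, in which spanning is defined by linking numbers and size is Hausdorff spherical measure.
\begin{thm*}
Size attains its minimum on the compact sets spanning \(M\), and also on film chains. The core of each minimizing set spans \(M\), stays in the convex hull of \(M\), and is a real analytic minimal hypersurface off a null set. For \(n=3\) it obeys Plateau's laws away from \(M\).
\end{thm*}
The proof rewrites spanning as a condition on the values of a characteristic function at three points of the universal cover of \(\R^n\setminus M\). This condition survives pointwise limits, so existence follows from the compactness theorem for sets of finite perimeter and one first variation identity.
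\end{abstract}

\maketitle

\section*{Introduction}

A soap film may branch, and it need not be orientable. To minimize area among such surfaces one must first decide what it means for them to span a wire. Harrison and Pugh \cite{HP}, building on \cite{Har14}, used linking numbers for this purpose and solved the resulting problem. The aim of this paper is a short proof of their theorem.

\subsection*{History}

The central difficulty is that Hausdorff measure is not lower semicontinuous along convergent sequences of compact sets. In \cite{HP} it is overcome by trimming a minimizing sequence and then adapting the density estimates of Reifenberg \cite{Rei}.

De Lellis, Ghiraldin and Maggi \cite{DGM} gave a second proof, based on weak limits of measures. It uses cone and cup competitors, the sharp isoperimetric inequality on the sphere, and Preiss's rectifiability theorem. A further argument, with minimal partitions of Whitney cubes, makes the minimizing sequence rectifiable. De Lellis, De Rosa and Ghiraldin \cite{DDG} later replaced Preiss's theorem by comparison arguments with sets of finite perimeter.

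The work closest to ours is that of Maggi, Novack and Restrepo \cite{MNR}, who extend the spanning condition to Borel sets. Their definition concerns the way a set disconnects a tube about a test loop once almost any cross-section has been added to it. They develop a theory of partitions into essentially connected sets to handle this notion, prove a closure theorem, and show that the relaxed and original problems have the same minimizers.

Covering spaces were applied to soap films by Brakke \cite{Bra}, and in a \(BV\) setting by Amato, Bellettini and Paolini \cite{ABP}. There one fixes a finite cover and minimizes the perimeter of a fundamental domain. In an infinite cover such domains can escape along the fibers, a difficulty met by concentration compactness in \cite{CN} and in the recent paper of Tissot \cite{Tis}. Tissot also lets the cover vary. His competitors are Almgren minimal sets spanning modulo a normal subgroup and, as he points out, this differs from minimizing over all closed spanning sets.

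\subsection*{Spanning and linking numbers}

Throughout, \(n\ge3\) and \(M\subset\R^n\) is a nonempty smooth compact orientable \((n-2)\)-dimensional submanifold without boundary, possibly disconnected. Put \(\Omega=\R^n\setminus M\). Following \cite{HP}, a \term{simple link} is an embedded circle in \(\Omega\) that has linking number \(\pm1\) with one component of \(M\) and \(0\) with the rest. A set \term{spans} \(M\) if it meets every simple link, and \(\Span(M)\) is the family of compact sets that do so.

The \term{size} of a set is its \((n-1)\)-dimensional Hausdorff spherical measure. The \term{core} \(X^*\) of a Borel set \(X\) is the support in \(\R^n\) of \(\Hm^{n-1}\lfloor_X\), and \(X\) is \term{reduced} if \(X=X^*\). Harrison and Pugh also introduce a class \(\F(M)\) of currents, called film chains, whose definition we recall in \S\ref{sec:film}. The size of a film chain is the size of its support.

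\subsection*{Statement of the main result}

\begin{mainthm}[Harrison--Pugh]
Size attains a finite minimum on \(\Span(M)\), and it attains the same minimum on \(\F(M)\). Let \(X\) be the core of any minimizer in \(\Span(M)\), or the support of any minimizer in \(\F(M)\). Then:
\begin{enumerate}
\item \(X\) belongs to \(\Span(M)\) and has least size there;
\item \(X\) lies in the convex hull of \(M\);
\item outside a closed set of \(\Hm^{n-1}\)-measure zero, \(X\) is a real analytic minimal hypersurface;
\item if \(n=3\), then \(X\) has the local structure of a soap film at every point of \(X\setminus M\).
\end{enumerate}
\end{mainthm}

The meaning of (d) is spelled out in Theorem \ref{thm:taylor}.

\subsection*{New and borrowed methods}

The new step is the following description of spanning. A simple link determines a deck transformation \(g\) of the universal cover of \(\Omega\). If \(X\) spans, then \(g\) moves every component of the complement of the lift of \(X\). Selecting roughly every second component along each orbit gives a set \(A\), with frontier lying over \(X\), such that
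\[
\chi_A(g^{-1}x),\quad \chi_A(x),\quad \chi_A(gx)\quad\text{are not all equal}
\]
for almost every \(x\). Conversely, such sets force \(X\) to span. For example, if \(X\) is a flat disk, the components form a stack indexed by the integers and \(A\) can be the union of the even ones. We use three points rather than two because an orbit may be a cycle of odd length.

The displayed condition passes to almost everywhere limits, so nothing can be lost at infinity. No subgroup or fundamental domain has to be chosen, and no minimizing sequence is modified. The argument needs no cone or cup comparisons, no theorem of Preiss, and no theory of minimal or essential partitions.

Several ideas come from elsewhere. The plan of solving a relaxed problem and then returning to closed sets is that of \cite{MNR}, and we claim no novelty for making the return by stationarity and monotonicity. The use of perimeter in a covering space goes back, for soap films, to \cite{Bra}. The degree argument in Theorem \ref{thm:deform} is adapted from the proof of \cite[Theorem 4]{DGM}. The sets \(A\) are a rudimentary version of the marker sets of symbolic dynamics \cite{Kri}, and we borrow that name.

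\subsection*{Outline of the proof}

Section \ref{sec:basic} lists the textbook facts that we use. Section \ref{sec:span} describes spanning by markers, which gives a weak notion of spanning for Borel sets. Section \ref{sec:film} matches film chains with their supports and is needed only for the assertions about \(\F(M)\). In Section \ref{sec:min} we minimize among weakly spanning sets and show that the core of a minimizer solves the original problem. Section \ref{sec:reg} deduces (c) and (d) from the regularity theorems of Allard and Taylor, much as \cite{HP} deduces them from those of Almgren and Taylor. These two theorems play no part in the proof of existence, and no lemma of \cite{HP}, \cite{DGM} or \cite{MNR} is assumed.

\section*{Notation}

\begin{itemize}
\item \(\Hm=\Hm^{n-1}\) is Hausdorff measure and \(\Sm=\Sm^{n-1}\) is Hausdorff spherical measure, so that \(\Hm\le\Sm\le2^{n-1}\Hm\) and \(\Hm(M)=0\);
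\item \(\alpha\) is the volume of the unit ball of \(\R^{n-1}\);
\item \(B(p,r)\) is the open ball of center \(p\) and radius \(r\);
\item \(\fr A\), \(\bar A\) and \(\chi_A\) are the frontier, closure and characteristic function of \(A\);
\item \(h(M)\) is the convex hull of \(M\);
\item \(\p^*A\) is the reduced boundary of a set \(A\) of locally finite perimeter;
\item ``rectifiable'' means covered, up to an \(\Hm\)-null set, by countably many \(C^1\) hypersurfaces;
\item \(\nabla^J\) and \(\Div_J\) are the tangential gradient and divergence along a rectifiable set \(J\);
\item ``almost every'' refers to Lebesgue measure unless another measure is named.
\end{itemize}

\section{Basic results on perimeter and Hausdorff measure}\label{sec:basic}

\begin{lem}\label{lem:per}
\leavevmode
\begin{enumerate}
\item An open set \(A\subset\R^n\) with \(\Hm(\fr A)<\infty\) has finite perimeter, and \(\p^*A\subset\fr A\).
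\item If \(A\) has locally finite perimeter, then \(\p^*A\) is a rectifiable Borel set and \(|D\chi_A|=\Hm\lfloor_{\p^*A}\). If this measure vanishes on a connected open set, then \(\chi_A\) is almost everywhere constant on that set.
\item If sets \(A_i\) have uniformly bounded perimeter in a ball, then a subsequence of \(\chi_{A_i}\) converges almost everywhere in that ball.
\item If \(A\) has locally finite perimeter and \(\phi\) is a diffeomorphism, then \(\phi(A)\) has locally finite perimeter, and \(\p^*\phi(A)=\phi(\p^*A)\) up to an \(\Hm\)-null set.
\end{enumerate}
\end{lem}

For (a)--(c) see \cite[3.62, 3.59, 3.2, 3.39]{AFP}, and for (d) see \cite[Proposition 17.1]{Mag}.

\begin{lem}\label{lem:rect}
Let \(J\subset\R^n\) be a rectifiable Borel set with \(\Hm(J)<\infty\).
\begin{enumerate}
\item \(\Sm(J)=\Hm(J)\).
\item The density \(\lim_{r\to0}\Hm(J\cap B(p,r))/(\alpha r^{n-1})\) equals \(1\) at \(\Hm\)-almost every \(p\in J\), and equals \(0\) at \(\Hm\)-almost every \(p\notin J\).
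\item If \(V\) is a smooth vector field on \(\R^n\) with bounded derivative and \(\phi_t=\mathrm{Id}+tV\), then
\[
\Hm(\phi_t(J))=\Hm(J)+t\int_J\Div_JV\,d\Hm+O(t^2).
\]
\end{enumerate}
\end{lem}

Part (a) is \cite[3.2.26]{Fed}, and (b) is in \cite[Theorems 6.2 and 16.2]{Mat}. Part (c) is the area formula, since the tangential Jacobian of \(\phi_t\) is \(1+t\Div_JV+O(t^2)\) uniformly on \(J\).

\section{Spanning sets}\label{sec:span}

\begin{lem}\label{lem:cone}
Every member of \(\Span(M)\) contains \(M\), and some member has finite size.
\end{lem}

\begin{proof}
Each point of \(M\) is the center of arbitrarily small normal circles that are simple links. This gives the first claim. A cone over \(M\) is a Lipschitz image of \([0,1]\times M\), so it is compact and has finite size. Each component of \(M\) bounds a chain in the cone. Hence a loop missing the cone has all its linking numbers zero, and the cone spans.
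\end{proof}

The open set \(\Omega\) is connected, since \(M\) has codimension two. Let \(\pi:\tO\to\Omega\) be its universal cover. The deck group is countable. A \term{sheet} is a component of \(\pi^{-1}(B)\), where \(B\) is an open ball with \(\bar B\subset\Omega\), and we identify it with \(B\) by means of \(\pi\). Countably many sheets cover \(\tO\). Measures and perimeters on \(\tO\) are computed in sheets, and deck transformations preserve them.

Given a deck transformation \(g\), the paths from \(x\) to \(gx\), for \(x\in\tO\), project to loops that are all freely homotopic in \(\Omega\). Let \(\Lambda\) be the set of those \(g\) for which these loops have the linking numbers of a simple link. The identity is not in \(\Lambda\).

If \(X\cap\Omega\) is relatively closed in \(\Omega\), we call the components of \(\tO\setminus\pi^{-1}(X)\) the \term{chambers} of \(X\). They are open, there are countably many of them, and deck transformations permute them.

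\begin{lem}\label{lem:chamber}
Such a set \(X\) spans \(M\) if and only if \(gC\ne C\) for every \(g\in\Lambda\) and every chamber \(C\).
\end{lem}

\begin{proof}
A simple link missing \(X\) lifts to a path from some \(x\) to \(gx\), with \(g\in\Lambda\). The chamber \(C\) containing this path meets \(gC\), so \(gC=C\).

Conversely, suppose \(gC=C\) with \(g\in\Lambda\). Join a point \(x\in C\) to \(gx\) within \(C\), and project to obtain a loop in the open set \(\Omega\setminus X\). As \(n\ge3\), a small perturbation makes this loop smooth and embedded. It is then a simple link missing \(X\).
\end{proof}

\begin{defn}
A measurable set \(A\subset\tO\) is a \term{marker} for \(g\) if, for almost every \(x\in\tO\),
\begin{equation}\label{eq:marker}
\chi_A(g^{-1}x),\quad \chi_A(x),\quad \chi_A(gx)\quad\text{are not all equal.}
\end{equation}
A Borel set \(J\subset\Omega\) \term{carries} \(A\) if \(A\) has locally finite perimeter and \(\Hm(\p^*A\setminus\pi^{-1}(J))=0\). We say that \(J\) \term{spans weakly} if it carries a marker for each \(g\in\Lambda\).
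\end{defn}

Changing \(J\) by an \(\Hm\)-null set does not affect weak spanning.

\begin{lem}\label{lem:marker}
Let \(X\cap\Omega\) be relatively closed in \(\Omega\), let \(X\) span \(M\), and let \(g\in\Lambda\). Then some union \(A\) of chambers of \(X\) satisfies \eqref{eq:marker} at every \(x\notin\pi^{-1}(X)\).
\end{lem}

\begin{proof}
Go through the chambers in a sequence, and keep a chamber \(C\) unless \(gC\) or \(g^{-1}C\) has already been kept. Let \(A\) be the union of the chambers kept. Suppose \(x\) lies in the chamber \(C\). If \(C\) was kept, then \(gC\) was not, because \(gC\ne C\) by Lemma \ref{lem:chamber}. So \(x\in A\) and \(gx\notin A\). If \(C\) was not kept, then \(x\notin A\), while \(gx\) or \(g^{-1}x\) is in \(A\).
\end{proof}

\begin{prop}\label{prop:equiv}
Let \(X\subset\R^n\) be compact with \(\Hm(X)<\infty\). Then \(X\) spans \(M\) if and only if \(X\setminus M\) spans weakly.
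\end{prop}

\begin{proof}
Suppose \(X\) spans, and take \(g\in\Lambda\). The set \(A\) of Lemma \ref{lem:marker} is a marker for \(g\), since \(\pi^{-1}(X)\) is Lebesgue null. It is open and \(\fr A\subset\pi^{-1}(X)\). Applying Lemma \ref{lem:per}(a) to the part of \(A\) in each sheet shows that \(X\setminus M\) carries \(A\).

Now suppose \(X\setminus M\) carries a marker \(A\) for \(g\in\Lambda\). By Lemma \ref{lem:per}(b), \(\chi_A\) is almost everywhere constant on each chamber \(C\). If \(gC=C\), then \eqref{eq:marker} would fail almost everywhere in \(C\). So if \(X\setminus M\) spans weakly, Lemma \ref{lem:chamber} shows that \(X\) spans.
\end{proof}

The next result is needed only for part (d) of the Main Theorem.

\begin{thm}\label{thm:deform}
Let \(B\) be an open ball with \(\bar B\subset\Omega\). Let \(\phi:\R^n\to\R^n\) be continuous, equal to the identity off \(B\), and such that \(\phi(B)\subset B\). If \(X\in\Span(M)\), then \(\phi(X)\in\Span(M)\).
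\end{thm}

\begin{proof}
Fix \(g\in\Lambda\), let \(A\) be given by Lemma \ref{lem:marker}, and choose an open ball \(B'\supset\bar B\) with closure in \(\Omega\). We define a locally constant function \(w\) on \(\tO\setminus\pi^{-1}(\phi(X))\).

Off \(\pi^{-1}(\bar B)\) put \(w=\chi_A\). This is locally constant because \(X\) and \(\phi(X)\) agree off \(B\). In a sheet over \(B'\), let \(A'\subset B'\) be the part of \(A\) in that sheet, and let \(w\) be the Brouwer degree
\[
w(y)=\deg(\phi,A',y),\qquad y\in B'\setminus\phi(X).
\]
This is defined and locally constant, since \(A'\) is open and \(\phi(\fr A')\subset\phi(X)\cup\fr B'\). The two definitions agree when \(y\notin\bar B\), for then \(\phi^{-1}(y)=\{y\}\) and \(\phi\) is the identity near \(y\).

Suppose \(gC=C\) for a chamber \(C\) of \(\phi(X)\). Since \(g\) moves every sheet over \(B'\) off itself, the connected set \(C\) contains a point \(x\notin\pi^{-1}(\bar B)\). The points \(g^{-1}x\), \(x\), \(gx\) all lie in \(C\), where \(w\) is constant. They also lie off \(\pi^{-1}(\bar B\cup X)\), where \(w=\chi_A\). This contradicts \eqref{eq:marker}, so \(\phi(X)\) spans by Lemma \ref{lem:chamber}.
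\end{proof}

\section{Film chains}\label{sec:film}

We recall the definitions of \cite{HP}, using the calculus of differential chains from \cite{Har14,Har15}. Let \(U\supset M\) be bounded, convex and open. The space \(\hB^r_k(U)\) is the completion, in the \(B^r\) norm, of the finite sums of \(k\)-vectors \((p;v)\) based at points of \(U\). We need only two facts about this norm. First, \(\|(p;v)-(q;v)\|_{B^1}\le|p-q|\,\|v\|\). Second, the dual of \(\hB^r_k(U)\) is the space of \(k\)-forms whose derivatives of order less than \(r\) are bounded and Lipschitz. In particular, a chain is determined by its values on these forms. Its support is defined as for a current.

Orient \(M\), and let \(\tM\) be the chain given by integration over \(M\). Let \(Y\) be a smooth vector field with compact support in \(U\) that is a unit normal along \(M\). Such fields exist because the normal bundle of \(M\) is an oriented plane bundle with zero Euler class \cite[\S11]{MS}. The operators \(\p\) and \(E_Y\) are dual to exterior derivative \(d\) and interior product \(i_Y\), and \(P_Y=\p E_Y+E_Y\p\). Finally, \(\kappa\) is the cone operator of a smooth contraction \(F\) of \(U\) whose initial velocity along \(M\) is \(Y\). As in \cite{HP}, it satisfies\footnote{The first identity is the homotopy formula. The second is relied on in \cite[\S2]{HP}. It is a condition on \(F\), and we regard it as part of the choice of \(F\). It holds if \(\p_tF\) and \(D_xF(Y)\) are linearly dependent on \([0,1]\times M\), which can be arranged in three stages. Run the flow of \(Y\) forward and back. Then move linearly from the identity to a smooth map \(\rho:U\to U\) that agrees near \(M\) with the nearest point projection onto \(M\). Then move linearly from \(\rho\) to a constant. Over \(M\), the two vectors are parallel in the first stage, \(\p_tF=0\) in the second, and \(D_xF(Y)=0\) in the third. Reparametrize time so that the junctions are smooth.}
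\begin{equation}\label{eq:kappa}
\kappa\p+\p\kappa=\mathrm{Id}\ \text{ in positive degrees},\qquad \kappa E_Y\tM=0.
\end{equation}

\begin{defn}
Let \(X\in\Span(M)\) be a reduced subset of \(U\) of finite size. A \term{film chain} over \(X\) is a chain \(S\in\hB^2_{n-1}(U)\) such that
\begin{enumerate}
\item \(\p S=P_Y\tM\);
\item \(\kappa S\) is a \(B^1\)-limit of finite sums of positively oriented \(n\)-vectors;
\item \((\kappa S)(f\,dV)=\int_Xf\,d\Sm\) for every bounded Lipschitz function \(f\).
\end{enumerate}
The class \(\F(M)\) consists of the film chains for all choices of \(U\), \(Y\) and \(X\).
\end{defn}

\begin{prop}\label{prop:film}
Over each such \(X\) there is exactly one film chain, and its support is \(X\).
\end{prop}

\begin{proof}
Partition \(X\) into finitely many Borel sets \(X_j\) of diameter less than \(\delta\), choose \(p_j\in X_j\), and form the sum \(\sum_j(p_j;\Sm(X_j)\,e_1\wedge\dots\wedge e_n)\). A common refinement shows that two such sums differ by at most \(2\delta\,\Sm(X)\) in the \(B^1\) norm. As \(\delta\to0\) they therefore converge to a chain \(T\) with \(T(f\,dV)=\int_Xf\,d\Sm\). Put
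\[
S=\p T+E_Y\tM.
\]
Since \(\p\tM=0\), we have \(\p S=P_Y\tM\). By \eqref{eq:kappa}, \(\kappa S=T-\p\kappa T=T\), because \(\kappa T\) has degree \(n+1\) and so vanishes. Thus \(S\) is a film chain over \(X\). The difference of two such chains is annihilated by both \(\p\) and \(\kappa\), so it is zero by \eqref{eq:kappa}.

If \(d\omega=f\,dV\), then
\[
S(\omega)=\int_Xf\,d\Sm+\int_Mi_Y\omega.
\]
As \(M\subset X\) by Lemma \ref{lem:cone}, this gives \(\supp S\subset X\). Suppose that \(S\) vanishes on a ball \(B\subset U\setminus M\). Then the distributional gradient of \(\Sm\lfloor_X\) vanishes on \(B\), so this measure is a constant multiple of Lebesgue measure there. The constant is zero since \(X\) is Lebesgue null, and hence \(B\) misses the reduced set \(X\). Thus \(X\setminus M\subset\supp S\). Finally, \(X\setminus M\) is dense in \(X\), because \(X\) is reduced and \(\Hm(M)=0\).
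\end{proof}

\section{Minimizing sequences}\label{sec:min}

Put
\[
\m=\inf\{\Hm(J):J\text{ spans weakly}\}.
\]
By Lemma \ref{lem:cone} and Proposition \ref{prop:equiv}, \(\m\) is finite and
\begin{equation}\label{eq:lower}
\Sm(X)\ge\Hm(X)\ge\m\qquad\text{for every }X\in\Span(M).
\end{equation}
A \term{weak minimizer} is a weakly spanning set \(J\) with \(\Hm(J)=\m\). This section proves the following.

\begin{thm}\label{thm:exist}
Weak minimizers exist. If \(J\) is one, then its core \(J^*\) differs from \(J\) by an \(\Hm\)-null set. It is a reduced member of \(\Span(M)\), it lies in \(h(M)\), and its size is \(\m\).
\end{thm}

\subsection{Compactness and lower semicontinuity}

\begin{prop}\label{prop:compact}
There is a weak minimizer.
\end{prop}

\begin{proof}
Take weakly spanning sets \(J_i\) with \(\Hm(J_i)\to\m\). After passing to a subsequence, the measures \(\mu_i=\Hm\lfloor_{J_i}\) converge weakly in \(\Omega\) to a measure \(\mu\) with \(\mu(\Omega)\le\m\). For \(g\in\Lambda\), let \(A_{g,i}\) be a marker for \(g\) carried by \(J_i\). In every sheet, \(|D\chi_{A_{g,i}}|\le\mu_i\).

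Fix a countable cover of \(\tO\) by sheets. Since \(\Lambda\) is countable, Lemma \ref{lem:per}(c) and a diagonal argument give a subsequence and sets \(A_g\) such that \(\chi_{A_{g,i}}\to\chi_{A_g}\) almost everywhere, for every \(g\in\Lambda\). A convergent sequence of zeros and ones is eventually constant. So \eqref{eq:marker} passes to the limit, and \(A_g\) is a marker for \(g\).

If \(\xi\) is a smooth vector field with compact support in a sheet, then
\[
\Big|\int_{A_g}\Div\xi\,\Big|=\lim_{i\to\infty}\Big|\int_{A_{g,i}}\Div\xi\,\Big|\le\lim_{i\to\infty}\int|\xi|\,d\mu_i=\int|\xi|\,d\mu.
\]
Hence \(A_g\) has locally finite perimeter, and \(\Hm\lfloor_{\p^*A_g}=|D\chi_{A_g}|\le\mu\) in each sheet.

Intersect each \(\p^*A_g\) with each sheet of the cover, project to \(\Omega\), and list the resulting Borel sets as \(R_1,R_2,\dots\). We have shown that \(\Hm\lfloor_{R_j}\le\mu\) for all \(j\). The union \(J=\bigcup_jR_j\) carries every \(A_g\), so it spans weakly. The sets \(R_j'=R_j\setminus\bigcup_{l<j}R_l\) partition \(J\), and therefore
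\[
\Hm(J)=\sum_j\Hm(R_j')\le\sum_j\mu(R_j')\le\m.\qedhere
\]
\end{proof}

\subsection{First variation and lower density bounds}

\begin{lem}\label{lem:stat}
Every weak minimizer \(J\) is rectifiable, and \(\int_J\Div_JV\,d\Hm=0\) for each smooth vector field \(V\) on \(\R^n\) that has bounded derivative and vanishes on \(M\).
\end{lem}

\begin{proof}
For each \(g\in\Lambda\) choose a marker \(A_g\) carried by \(J\). The set \(J\cap\bigcup_g\pi(\p^*A_g)\) is rectifiable and spans weakly. By minimality it has full measure in \(J\), so \(J\) is rectifiable.

For small \(|t|\), the map \(\phi_t=\mathrm{Id}+tV\) is a diffeomorphism of \(\R^n\) fixing \(M\), and so it restricts to a diffeomorphism of \(\Omega\). Lift this isotopy to diffeomorphisms \(\tilde\phi_t\) of \(\tO\) with \(\tilde\phi_0=\mathrm{Id}\). The homotopies \(g\tilde\phi_t\) and \(\tilde\phi_tg\) have the same projection and agree at \(t=0\), so they coincide. Thus \(\tilde\phi_t(A_g)\) is again a marker for \(g\). By Lemma \ref{lem:per}(d) it is carried by \(\phi_t(J)\). It follows that \(\phi_t(J)\) spans weakly, and \(\Hm(\phi_t(J))\ge\Hm(J)\) for both signs of \(t\). Now apply Lemma \ref{lem:rect}(c).
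\end{proof}

The next lemma is the classical convex hull property and monotonicity formula (compare \cite[\S\S17, 19]{Sim}). We include the computation, which is short.

\begin{lem}\label{lem:density}
If \(J\) is a weak minimizer, then \(J^*\subset h(M)\), and
\begin{equation}\label{eq:density}
\Hm(J\cap B(p,s))\ge\alpha s^{n-1}\qquad\text{for }p\in J^*\setminus M\text{ and }0<s<\dist(p,M).
\end{equation}
\end{lem}

\begin{proof}
Fix \(p\in\R^n\) and write \(r=|x-p|\). Let \(f\) be a smooth function on \([0,\infty)\), constant near \(0\) and near \(\infty\), such that \(f(r)=0\) on \(M\). Lemma \ref{lem:stat} with \(V=f(r)(x-p)\) gives
\begin{equation}\label{eq:radial}
\int_J\Big((n-1)f(r)+rf'(r)\,|\nabla^Jr|^2\Big)\,d\Hm=0.
\end{equation}

Suppose first that \(M\subset\bar B(p,R)\). Take \(f\) nondecreasing, zero on \([0,R]\) and positive beyond \(R\). Both terms in \eqref{eq:radial} are nonnegative, so \(\Hm(J\setminus\bar B(p,R))=0\). Thus \(J^*\) lies in every closed ball containing \(M\). The intersection of these balls is \(h(M)\).

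Next let \(p\in\Omega\) and \(0<s<\dist(p,M)\). Take \(f(r)=\eta(r/s)\), where \(\eta\) is smooth, nonincreasing, equal to \(1\) near \(0\) and equal to \(0\) on \([1,\infty)\). Put \(I(s)=\int_J\eta(r/s)\,d\Hm\). Since \(|\nabla^Jr|\le1\), equation \eqref{eq:radial} yields
\[
(n-1)I(s)\le-\int_J\frac rs\,\eta'(r/s)\,d\Hm=sI'(s).
\]
So \(s^{1-n}I(s)\) is nondecreasing. Letting \(\eta\) increase to \(\chi_{[0,1)}\), we find that \(s^{1-n}\Hm(J\cap B(p,s))\) is nondecreasing as well. This proves \eqref{eq:density} at the points where \(J\) has density one. By Lemma \ref{lem:rect}(b), any \(p\in J^*\setminus M\) is a limit of such points \(q\). Applying the bound to \(B(q,s-|p-q|)\subset B(p,s)\) and letting \(q\to p\) gives \eqref{eq:density} at \(p\).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:exist}]
Existence is Proposition \ref{prop:compact}. Let \(J\) be any weak minimizer. Its core is a closed subset of \(h(M)\), hence compact, and \(\Hm(J\setminus J^*)=0\) by the definition of support. By \eqref{eq:density}, \(J\) does not have density zero at any point of \(J^*\setminus M\). Lemma \ref{lem:rect}(b) and \(\Hm(M)=0\) then give \(\Hm(J^*\setminus J)=0\).

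Consequently \(J^*\) is reduced and rectifiable, and \(J^*\setminus M\) spans weakly. By Proposition \ref{prop:equiv}, \(J^*\in\Span(M)\). By Lemma \ref{lem:rect}(a), \(\Sm(J^*)=\Hm(J^*)=\m\).
\end{proof}

\section{Regularity}\label{sec:reg}

We quote two classical theorems.

\begin{thm}[Allard \cite{All}; see {\cite[Theorem 24.2]{Sim}}]\label{thm:allard}
Let \(X\subset\R^n\) be compact, reduced and rectifiable, with \(\Hm(X)<\infty\). Suppose that \(\int_X\Div_XV\,d\Hm=0\) for every smooth \(V\) with compact support in an open set \(O\). Then \(X\) is a real analytic minimal hypersurface near each point of \(X\cap O\) at which it has density one.
\end{thm}

Allard's theorem provides a \(C^1\) graph with H\"older continuous derivative. The graph solves the minimal surface equation weakly, and so is analytic \cite[Chapter 6]{Mor}.

\begin{thm}[Taylor \cite{Tay}]\label{thm:taylor}
Let \(X\subset\R^3\) be compact, reduced and rectifiable, with \(\Hm^2(X)<\infty\), and let \(B\) be an open ball. Suppose that \(X\) is minimal in \(B\) in the sense of Almgren \cite{Alm}, that is,
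\begin{equation}\label{eq:almgren}
\Hm^2(X\cap W)\le\Hm^2(\phi(X\cap W)),\qquad W=\{x:\phi(x)\ne x\},
\end{equation}
whenever \(\phi:\R^3\to\R^3\) is Lipschitz and \(W\cup\phi(W)\) lies in a compact subset of \(B\). Then \(X\) has the \term{local structure of a soap film} at each point of \(X\cap B\): near that point it is the image, under a \(C^1\) diffeomorphism with H\"older continuous derivative, of a plane, of three half-planes meeting along a line at \(120^\circ\), or of the cone over the edges of a regular tetrahedron from its center.
\end{thm}

\begin{proof}[Proof of the Main Theorem]
By Theorem \ref{thm:exist} and \eqref{eq:lower}, the least size in \(\Span(M)\) is \(\m\), and it is attained by a reduced subset of \(h(M)\). This set lies in every admissible \(U\), so by Proposition \ref{prop:film} it is the support of a film chain. The same proposition shows that the support of every film chain is a reduced member of \(\Span(M)\). Hence the least size in \(\F(M)\) is attained and equals \(\m\). Moreover, the support of any minimizing film chain is a minimizer in \(\Span(M)\) and is its own core.

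It therefore suffices to treat \(X=X_0^*\), where \(X_0\) is any member of \(\Span(M)\) of size \(\m\). By \eqref{eq:lower}, \(\Hm(X_0)=\m\). By Proposition \ref{prop:equiv}, \(J=X_0\setminus M\) is a weak minimizer, and its core is \(X\). Theorem \ref{thm:exist} gives (a) and (b), and shows that \(X\) is reduced and agrees with \(J\) up to an \(\Hm\)-null set.

By Lemma \ref{lem:stat}, Theorem \ref{thm:allard} applies to \(X\) with \(O=\Omega\). The points near which \(X\) is an analytic minimal hypersurface form a relatively open subset of \(X\), and this subset has full measure by Lemma \ref{lem:rect}(b). This is (c).

Finally, let \(n=3\), let \(B\) be an open ball with \(\bar B\subset\Omega\), and let \(\phi\) and \(W\) be as in Theorem \ref{thm:taylor}. By Theorem \ref{thm:deform}, \(\phi(X)\in\Span(M)\). So \eqref{eq:lower} gives
\[
\Hm(X\cap W)+\Hm(X\setminus W)=\m\le\Hm(\phi(X))\le\Hm(\phi(X\cap W))+\Hm(X\setminus W).
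\]
This is \eqref{eq:almgren}, and (d) follows from Theorem \ref{thm:taylor}.
\end{proof}

\end{document}
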